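\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\AC}{\mathsf{AC0}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\cop}{\mathsf{cop}}
\newcommand{\aut}{\mathsf{aut}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{\widetilde{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Random Graphs and Counting Modulo Several Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolaitis and Kopparty proved that first-order logic with counting modulo a prime obeys a modular convergence law on $G(n,p)$. They asked whether the same holds for a composite modulus such as $6$, where approximation by low-degree polynomials is no longer available.

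We prove the law for every modulus $m$, for all \emph{unary-linked} sentences. Roughly, these are the sentences in which quantifiers for different primes pass information to one another through properties of single vertices. The primes may alternate any number of times.
\begin{quote}
For each unary-linked sentence $\varphi$ of $\FO[\Mod_m]$, the probability that $G(n,p)$ satisfies $\varphi$ converges along every residue class of $n$ modulo $m$. The limits are computable rationals that do not depend on $p$.
\end{quote}
The class contains every two-variable sentence, every sentence whose modular quantifiers are nested at most two deep, and all of $\FO[\Mod_m]$ when $m$ is a prime power. The question for unrestricted sentences remains open.

Subgraph counts do not determine these sentences. We study instead the process that repeatedly recolors each vertex by the residues of its rooted, colored subgraph counts. Our main technical result is that the final color class sizes, modulo any integer, are uniformly distributed subject only to the linear congruences that hold in every graph.
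\end{abstract}

\section{Introduction}

Fix $p\in(0,1)$. By the theorem of Glebskii et al.\ \cite{GKLT} and Fagin \cite{Fa}, a first-order property of graphs holds in the random graph $G(n,p)$ with probability tending to $0$ or $1$. No such statement is possible for a logic that can count, because the parity of $n$ has no limit. Kolaitis and Kopparty \cite{KK} showed that for counting modulo a prime $q$, periodicity in $n$ is the only obstruction to convergence. For every sentence of $\FO[\Mod_q]$, the probability converges along each residue class of $n$ modulo $q$.

Their proof shows that such a sentence almost surely agrees with a polynomial of bounded degree over $\Z_q$. This breaks down as soon as two primes are present, just as the method of Razborov \cite{Ra} and Smolensky \cite{Sm} breaks down for $\AC[\Mod_6]$. They therefore left open whether $\FO[\Mod_m]$ has a modular convergence law for general $m$.

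Here is a property that mixes primes. Call a vertex \emph{red} if its degree is odd. Call it \emph{blue} if the number of triangles that it forms with two red vertices is divisible by $3$. Now ask whether an odd number of edges join a blue vertex to a vertex that is not blue. The count passes from the prime $2$ to the prime $3$ and back, and each stage hands a property of single vertices to the next.

Our main result (Theorem~\ref{thm:main}) is a modular convergence law for all sentences of this kind, for every $m$. There is no restriction on the number of stages, on the number of variables within a stage, or on the use of $\exists$ and $\forall$ within a stage. The whole construction may also depend on further vertices, and these may be quantified arbitrarily by $\exists$ and $\forall$. The period is $m$, and the limits have the same form as in the prime case.

This is a partial answer to the question of \cite{KK}. We do not handle sentences in which one prime defines a relation on pairs, or longer tuples, and another prime then counts configurations in that relation. Section~\ref{sec:concl} explains where the method stops.

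\subsection{Methods}

\subsubsection{Iterated subgraph frequencies}

The example suggests a recoloring process. In each round, every vertex records, modulo $M$, how many small colored subgraphs of each kind are rooted at it. We need the distribution of the final class sizes modulo $M$. The difficulty is that changing one edge can change the colors of a constant fraction of the vertices, and so change the very subgraphs that are counted in the next round.

We use induction on the size $b$ of the counted subgraphs. Counts of subgraphs with a cut vertex can be recovered from smaller counts by using extra rounds. We replace the remaining counts of size $b$, in all rounds at once, by independent random labels. The condition that the labels equal the true counts is then imposed by a Fourier expansion with $2^{O(n)}$ terms. We show that, for any constant $K$, all but polynomially many frequencies contribute at most $e^{-Kn}$. The absence of cut vertices is what allows $K$ to be arbitrarily large.

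Each remaining term is governed by a process with smaller subgraphs. To apply the induction hypothesis, we must know that the Fourier phases have not cancelled the statistic under study. This requires no calculation, because the phases vanish whenever the labels are correct.

\subsubsection{Quantifier elimination}

We represent a free variable by its neighborhood. Adding a vertex to a graph permutes the possible values of our statistics, since adding $M$ twin copies of it changes nothing. It follows that the statistics cannot distinguish a neighborhood from an independent random set. This gives a description of all possible witnesses to an existential quantifier as a coset in a finite abelian group. The coset is found by substituting the empty set for the neighborhood of the witness.

\subsection{Comparison with earlier work}

We follow \cite{KK} in dividing the proof into equidistribution and quantifier elimination. Their equidistribution theorem for subgraph counts was extended to sparse graphs by DeMarco, Kahn and Redlich \cite{DKR}, and to subgraphs of growing size by Atserias and Dawar \cite{AD}. The residues of all $n$ vertex degrees have been analyzed in \cite{FHK,BPST,KKVZ}. Our Fourier expansion extends that kind of calculation from degrees to arbitrary rooted subgraphs. Our bias estimate ends with the Cauchy--Schwarz argument of Babai, Nisan and Szegedy \cite{BNS}. Cancelling modular homomorphism counts by automorphisms is a standard device; see \cite{FJ}. A restriction to one free variable, similar to ours, was introduced for algorithmic purposes in the counting logic $\mathsf{FOC}_1$ of Grohe and Schweikardt \cite{GS}.

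For circuits with a single prime, Chattopadhyay et al.\ \cite{CHL} recently obtained exponentially small correlation bounds for the approximating polynomials. For composite moduli there are worst-case lower bounds for symmetric circuits \cite{KW,Pa}. Neither kind of result determines acceptance probabilities for our sentences, some of which lie outside $\AC[\Mod_q]$ for every prime $q$ (Remark~\ref{rem:odd}). We know of no published limit law on $G(n,p)$, with $p$ constant, for a logic in which quantifiers for different primes can be nested.

\paragraph{Organization of this paper:}
Section~\ref{sec:law} states the results. Section~\ref{sec:equi} proves the equidistribution theorem, using a bias estimate proved in Section~\ref{sec:bias}. Section~\ref{sec:qe} eliminates quantifiers, using a theorem on neighborhoods proved in Section~\ref{sec:nbhd}.

\section{The Modular Convergence Law for Composite Moduli}\label{sec:law}

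Fix $m\ge2$. Formulas of $\FO[\Mod_m]$ are built from $E(x,y)$ and $x=y$ using Boolean connectives, $\exists$, $\forall$, and the \emph{modular quantifiers} $\Mod_k^i$, where $k\ge2$ divides $m$. The formula $\Mod_k^i y\,\varphi$ holds when the number of $y$ satisfying $\varphi$ is $i$ modulo $k$.

Rename the bound variables of a formula so that they differ from each other and from the free variables. A variable is \emph{outer} if it is free in the whole formula, or is bound by an $\exists$ or $\forall$ that lies in the scope of no modular quantifier. All other variables are \emph{inner}.

\begin{definition}
A formula is \emph{unary-linked} if the following holds whenever a quantifier $\Mod_{k'}$ lies in the scope of a quantifier $\Mod_k$ and $kk'$ is not a prime power. Some subformula within the scope of that $\Mod_k$ contains that $\Mod_{k'}$ and has at most one free inner variable.
\end{definition}

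\begin{theorem}\label{thm:main}
Let $m\ge2$, and let $\varphi$ be a unary-linked sentence of $\FO[\Mod_m]$. There are rationals $a_0,\dots,a_{m-1}$, computable from $\varphi$ and with denominators dividing a power of $m$, such that for every $p\in(0,1)$,
\[
\Big|\Pr_{G\in G(n,p)}[G\models\varphi]-a_{n\bmod m}\Big|\le n^{-\omega(1)}.
\]
\end{theorem}

\begin{remark}
The following sentences are unary-linked.
\begin{itemize}
\item All sentences, if $m$ is a prime power.
\item All sentences with modular quantifiers nested at most two deep, however $\exists$ and $\forall$ are used. The scope of an outermost modular quantifier has at most one free inner variable.
\item All two-variable sentences, of any depth. A subformula that begins with a quantifier has at most one free variable.
\end{itemize}
\end{remark}

We need some definitions to state the two results behind Theorem~\ref{thm:main}.

A \emph{pattern} over a finite set $C$ is a connected graph whose vertices are colored by $C$. A \emph{rooted pattern} is the same, except that one vertex is distinguished and left uncolored. Given $\kappa:V_G\to C$, let $\hom(F;G,\kappa)$ be the number of color-preserving homomorphisms from the pattern $F$ to $G$. For rooted $F$, let $\hom(F;G,\kappa,v)$ count those that send the root to $v$. Homomorphisms need not be injective.

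A \emph{seeded graph} is a finite graph $G$ with a map $\sigma$ from $V_G$ to a fixed finite set $\Sigma$. Ordinary graphs are the case $|\Sigma|=1$. A \emph{$k$-marked graph} $(G,P_1,\dots,P_k)$, with $P_i\subseteq V_G$, is the case $\Sigma=\{0,1\}^k$. For a tuple $\mathbf z$ of vertices, $(G,N(\mathbf z))$ is $G$ marked with the neighborhoods $N(z_i)$.

\begin{definition}[Rules and statistics]
A \emph{rule} $c$ assigns to every seeded graph $G$ a coloring $c^G:V_G\to C$, where $C$ is a fixed finite set. The rules \emph{of order $b$} are those obtained from $c^G=\sigma$ by finitely many steps of two kinds:
\begin{enumerate}
\item apply a function to the colors given by finitely many earlier rules;
\item pass from $c$ to $v\mapsto\hom(F;G,c^G,v)\bmod M$, where $M$ is any positive integer and $F$ is a rooted pattern with at most $b$ vertices.
\end{enumerate}
All rules below have finite order. A \emph{statistic} of order $b$ is a function
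\[
J(G)=\sum_{v\in V_G}g(c^G(v)),
\]
where $c$ is a rule of order $b$ and $g$ maps colors to a finite abelian group. It is \emph{trivial} if $J(G)$ depends only on $|V_G|$.
\end{definition}

Tuples and homomorphic images of statistics of order $b$ are again statistics of order $b$. So is $\hom(F;G,c^G)\bmod M$, if $c$ has order $b$ and $F$ has at most $b$ vertices.

The color of a vertex depends only on its component, so statistics are additive under disjoint union. Hence
\[
\Val(J)=\{J(H)\}\qquad\text{and}\qquad \Val_0(J)=\{J(H)-J(H'):|V_H|=|V_{H'}|\},
\]
where $H,H'$ range over seeded graphs, are finite groups. Let $K_1$ be a single vertex with some fixed seed. On graphs with $n$ vertices, $J$ takes values in the coset $nJ(K_1)+\Val_0(J)$.

A \emph{random seeded graph} is $G(n,p)$ together with independent seeds, drawn from a fixed distribution with full support on $\Sigma$. Implied constants may depend on everything except $n$.

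\begin{theorem}[Statistics are equidistributed]\label{thm:equi}
For every statistic $J$ and a random seeded graph $G$, the distribution of $J(G)$ is $e^{-\Omega(n)}$-close to uniform on $nJ(K_1)+\Val_0(J)$.
\end{theorem}

Let $\type(\mathbf z)$ record the equalities and adjacencies among the entries of $\mathbf z$. Call a predicate $\psi(G,\mathbf z)$ \emph{stable} if its value does not change when $m$ disjoint copies of any graph are added to $G$ as new components.

\begin{theorem}[Statistics determine formulas]\label{thm:qe}
Let $\varphi(u_1,\dots,u_k)$ be unary-linked. There are a statistic $J$ of $k$-marked graphs and a Boolean function $\Psi$ such that for every $p\in(0,1)$, with probability $1-n^{-\omega(1)}$,
\[
\forall\mathbf u\in V_G^k:\qquad G\models\varphi(\mathbf u)\iff\Psi\big(\type(\mathbf u),J(G,N(\mathbf u))\big)=1.
\]
The predicate on the right is stable.
\end{theorem}

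\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:qe} with $k=0$. By stability, $\Psi$ defines a function on $\Gamma=\Val(J)/m\Val(J)$. Let $\Gamma_0$ be the image of $\Val_0(J)$ in $\Gamma$. By Theorem~\ref{thm:equi}, the image of $J(G)$ is exponentially close to uniform on a coset of $\Gamma_0$. Since $m\Gamma=0$, this coset depends only on $n\bmod m$, and its size divides a power of $m$. Take $a_i$ to be the mean of $\Psi$ on the coset for $n\equiv i$. Computability is shown in Remark~\ref{rem:compute}.
\end{proof}

\subsection{Consequences for definability}

\begin{corollary}[Uncorrelated properties]
Let $r$ be coprime to $m$, let $F$ be a connected graph with at least one edge, and let $N_F(G)$ be the number of copies of $F$ in $G$. For every unary-linked sentence $\varphi$ and every $j$,
\[
\Big|\Pr[G\models\varphi\text{ and }N_F(G)\equiv j\ (\mathrm{mod}\ r)]-\tfrac1r\Pr[G\models\varphi]\Big|\le n^{-\omega(1)}.
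\]
\end{corollary}

\begin{proof}
By M\"obius inversion, $\aut(F)N_F$ is an integer combination of homomorphism counts of connected graphs. Reducing modulo $r\aut(F)$, we may regard $N_F\bmod r$ as a statistic. Apply Theorem~\ref{thm:equi} to the pair $(J,N_F\bmod r)$. The image of its group $\Val_0$ in $\Gamma\times\Z_r$ is a product of subgroups, because the two factors have coprime orders. Comparing $F$ with an edgeless graph shows that the second subgroup is $\Z_r$.
\end{proof}

With parity and fixed points, a linear order is definable on almost all graphs \cite{HKL}. Alternating between primes through unary links does not achieve this.

\begin{corollary}[No definable order]
For every unary-linked $\varphi(u,u')$, with probability $1-n^{-\omega(1)}$ there are vertices $u\ne u'$ with $\varphi(u,u')\Leftrightarrow\varphi(u',u)$.
\end{corollary}

\begin{proof}
Take $J$ from Theorem~\ref{thm:qe}, and put $J'(P,P')=(J(G,P,P'),J(G,P',P))$. Two applications of Theorem~\ref{thm:nbhd}(b) below, with $\beta=0$, give $u\ne u'$ such that $J'(N(u),N(u'))=J'(N(u),\emptyset)=J'(\emptyset,\emptyset)$. The two coordinates of this pair are equal.
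\end{proof}

\begin{remark}\label{rem:odd}
Statistics cannot be replaced by subgraph counts in Theorem~\ref{thm:qe}. Let $O(G)$ be the number of vertices of odd degree. On the star with $t$ edges, $O=t+(t\bmod2)$. On the same stars, every subgraph count modulo a power of $3$ is periodic in $t$, with period a power of $3$. Taking $3$-primary parts, we see that $\pm O/3$ plus any rational combination of connected subgraph counts is nontrivial modulo $1$. By Theorem~\ref{thm:equi}, $O\bmod3$ is therefore asymptotically uniform and independent of any fixed family of such counts, to any modulus. Restricting to matchings and to stars, and applying \cite{Sm}, also shows that the property $3\mid O(G)$ lies in $\AC[\Mod_q]$ for no prime $q$.
\end{remark}

\section{The Distribution of Iterated Subgraph Frequencies}\label{sec:equi}

Write $\ee(t)=e^{2\pi it}$. We prove the following two statements together.

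\begin{theorem}\label{thm:core}
Let $G$ be a random seeded graph.
\begin{enumerate}
\item[(a)] For every rule $c$ there is $\delta>0$ such that, with probability $1-e^{-\Omega(n)}$, every color that $c$ attains on some seeded graph is taken by at least $\delta n$ vertices of $G$.
\item[(b)] Every nontrivial statistic $X$ with values in a finite subgroup of $\R/\Z$ satisfies $|\E\,\ee(X(G))|\le e^{-\Omega(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Extend a nonzero character $\Val_0(J)\to\R/\Z$ to a character $\chi$ of the target group of $J$. Then $\chi\circ J$ is nontrivial. By (b), every nontrivial Fourier coefficient of the distribution of $J(G)-nJ(K_1)$ on $\Val_0(J)$ is exponentially small.
\end{proof}

\subsection{Preliminary lemmas}

Fix $b\ge2$. A \emph{block} is a connected graph with exactly $b$ vertices and no cut vertex. For $b=2$ it is an edge.

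For a rooted pattern $F$, let $\cop(F;G,\kappa,v)$ be the number of subgraphs of $G$ that, when rooted at $v$, are isomorphic to $F$ as rooted patterns. M\"obius inversion over the partitions of $V_F$ gives
\begin{equation}\label{eq:mobius}
\hom(F;G,\kappa,v)=\aut(F)\,\cop(F;G,\kappa,v)+\sum_{F'}a_{F'}\hom(F';G,\kappa,v).
\end{equation}
Here the $F'$ are rooted patterns with fewer vertices than $F$, and the integers $a_{F'}$ depend only on $F$ and $\kappa(v)$.

Given $M$, define the \emph{standard colorings} by
\[
c_0=\sigma,\qquad c_{i+1}(v)=\big(c_i(v),\,s_i(v),\,t_i(v)\big).
\]
The vector $s_i(v)$ lists $\hom(F;G,c_i,v)\bmod M$ for the rooted patterns with fewer than $b$ vertices. We call these the \emph{small counts}. The vector $t_i(v)$ lists $\cop(F;G,c_i,v)\bmod M$ for the rooted patterns that are blocks.

\begin{lemma}\label{lem:standard}
Every rule of order $b$ is a function of $c_h$, for suitable $h$ and $M$.
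\end{lemma}

\begin{proof}
A count with respect to a coarser coloring is a sum of counts with respect to a finer one. So it is enough to recover $\hom(F;G,c_i,v)\bmod M$ from $c_{i+2}(v)$ when $F$ has $b$ vertices. If $F$ is a block, use \eqref{eq:mobius}. Otherwise $F$ is the union of two smaller connected graphs $F_1,F_2$ that meet in one vertex $z$, with the root in $F_1$. Root $F_2$ at $z$. The count for $F$ is the sum of $\hom(F_2;G,c_i,f(z))$ over the rooted homomorphisms $f$ from $F_1$. Modulo $M$, the summand is a function of $c_{i+1}(f(z))$. Hence the sum is determined by $c_{i+1}(v)$ and $s_{i+1}(v)$.
\end{proof}

The next lemma describes the effect of removing a set $S$ of vertices. Let $\kappa$ color $G$, put $H=G-S$, and color $v\in V_H$ by $\kappa^+(v)=(\kappa(v),N(v)\cap S)$. A pattern over these colors is \emph{attached} if one of its colors has a nonempty second coordinate.

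\begin{lemma}\label{lem:split}
Let $F$ be a rooted pattern, and fix the colored graph induced on $S$.
\begin{enumerate}
\item[(i)] For $w\in S$, the count $\hom(F;G,\kappa,w)$ is a fixed integer polynomial in the counts $\hom(F';H,\kappa^+)$, where $F'$ is attached and smaller than $F$.
\item[(ii)] For $v\in V_H$, the difference $\hom(F;G,\kappa,v)-\hom(F;H,\kappa,v)$ is an integer polynomial in those counts and in the counts $\hom(F'';H,\kappa^+,v)$ of smaller rooted patterns. The polynomial depends on $v$ only through $N(v)\cap S$. If the component of $v$ in $H$ has no edge to $S$, the polynomial evaluates to zero whatever values are substituted for the unrooted counts.
\end{enumerate}
\end{lemma}

\begin{proof}
Classify homomorphisms by the set $U\subseteq V_F$ that is mapped into $S$, and by their restriction to $U$. The components of $F-U$ are then mapped into $H$ independently, subject to conditions on $\kappa^+$. Since $F$ is connected, if $U\ne\emptyset$ then each component has a vertex whose image must have a neighbor in $S$. In (ii), this includes the component of the root.
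\end{proof}

We now state the bias estimate. For a finite color set $D$, let $A(D)$ be the group of $\Z_M$-valued vectors indexed by the isomorphism classes of rooted blocks over $D$. Put $\langle a,a'\rangle=\frac1M\sum_Fa_Fa'_F\in\R/\Z$. For $\kappa:V_G\to D$, let $t_G^\kappa(v)\in A(D)$ list the numbers $\cop(F;G,\kappa,v)\bmod M$.

Call $\mu:D\to A(D)$ \emph{null} if, for every block $B$ and every coloring $\kappa:V_B\to D$,
\[
\sum_{v\in V_B}\mu(\kappa(v))_{(B,v)}=0,
\]
where $(B,v)$ is the rooted pattern obtained by rooting $B$ at $v$. Summing over the blocks in a graph $G$ gives, for null $\mu$ and every $\kappa$,
\begin{equation}\label{eq:handshake}
\sum_{v\in V_G}\langle\mu(\kappa(v)),t_G^\kappa(v)\rangle=0.
\end{equation}
The handshake lemma is the simplest instance. A vector $\lambda\in A(D)^n$ is \emph{$s$-regular} for $\kappa:[n]\to D$ if, for some null $\mu$, we have $\lambda_v=\mu(\kappa(v))$ for all but at most $s$ vertices $v$.

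A \emph{small phase} is a sum of $\R/\Z$-valued functions of $G$, each of which depends only on the edges inside some set of fewer than $b$ vertices.

\begin{lemma}\label{lem:bias}
For all $b,M,D,p$ and all $\delta,K>0$, there is $s$ such that the following holds for large $n$. Suppose that $\kappa:[n]\to D$ takes every value at least $\delta n$ times, and that $\lambda$ is not $s$-regular for $\kappa$. Then for every small phase $R$,
\[
\Big|\E_{G\in G(n,p)}\,\ee\Big(\sum_v\langle\lambda_v,t_G^\kappa(v)\rangle+R(G)\Big)\Big|\le e^{-Kn}.
\]
\end{lemma}

The proof is in Section~\ref{sec:bias}.

\subsection{Proof of the equidistribution theorem}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We use induction on the order $b$, for all seed sets and seed distributions at once. A rule of order $1$ is a function of the seed. In that case (a) is the Chernoff bound. In (b), $X$ is a sum of $n$ independent copies of a nonconstant random element of $\R/\Z$, and the bound follows.

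Let $b\ge2$. By Lemma~\ref{lem:standard}, it suffices to treat the standard colorings $c_h$ with $h\ge1$.

\medskip\noindent\textbf{Step 1: Replacing block counts by labels.}
We define color sets $C_i$ and groups $A_i=A(C_i)$ recursively, starting from $C_0=\Sigma$. Suppose that $C_0,\dots,C_i$ are defined, and that each maps onto its predecessor by taking the first coordinate. Coarsening the colors of rooted blocks, and adding the coordinates whose indices become equal, gives surjective homomorphisms $A_i\to\cdots\to A_0$.

A \emph{labelling} of a seeded graph is an arbitrary map $y:V_G\to A_i$. Write $y_j$ for its image in $A_j$. Define the \emph{model colorings} by
\[
\tc_0=\sigma,\qquad \tc_{j+1}(v)=\big(\tc_j(v),\,\widetilde s_j(v),\,y_j(v)\big)\quad(0\le j\le i),
\]
where $\widetilde s_j$ lists the small counts with respect to $\tc_j$. Let $C_{i+1}$ be the set of all values of $\tc_{i+1}$, over all seeded graphs and labellings. It maps onto $C_i$, because labellings can be lifted from one level to the next.

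By induction on $i$, the coloring $c_i$ takes values in $C_i$, and $c_{i+1}=\tc_{i+1}$ for the \emph{honest} labelling $y=t_i$. (We omit from $s_i$ and $t_i$ the patterns that use colors outside $C_i$. Their counts are zero.)

Write $c=c_h$, $\tc=\tc_h$, $C=C_h$, $D=C_{h-1}$ and $A=A(D)$. For $\gamma\in C$, let $\gamma^-\in D$ and $t(\gamma)\in A$ be its first and last coordinates. The coloring $\tc$ is a rule of order $b-1$ for the seed set $\Sigma\times A$. From now on the labels $y(v)$ are independent and uniform in $A$, so the induction hypothesis applies to $\tc$.

\medskip\noindent\textbf{Step 2: The Fourier expansion.}
Fix $\kappa:[n]\to C$. We claim that $c=\kappa$ if and only if some labelling $y$ satisfies both $\tc=\kappa$ and $y=t_G^{\kappa^-}$. If $c=\kappa$, take the honest labelling. Conversely, the two conditions imply that each $y_i$ lists the block counts with respect to $\tc_i$, so $\tc_i=c_i$ for all $i$ by induction.

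Such a labelling is necessarily $y(v)=t(\kappa(v))$. Orthogonality of characters therefore gives
\[
\Pr[c=\kappa]=\sum_{\lambda\in A^n}Z(\kappa,\lambda),\qquad
Z(\kappa,\lambda)=\E\Big[\one_{\tc=\kappa}\;\ee\Big(\sum_v\langle\lambda_v,t_G^{\kappa^-}(v)-y(v)\rangle\Big)\Big].
\]

Given $\delta>0$, call $\kappa$ \emph{balanced} if $\kappa^-$ takes every value in $D$ at least $\delta n$ times. Once $\sigma$ and $y$ are fixed, the event $\tc=\kappa$ is either empty or given by a system of congruences. These congruences prescribe the small counts with respect to the fixed colorings recorded in $\kappa$. The indicator of such a system is an average of functions $\ee(R)$ with $R$ a small phase. Apply Lemma~\ref{lem:bias} with $K=1+\ln(|C||A|)$. It gives a constant $s$ such that
\begin{equation}\label{eq:irregular}
\sum_{\kappa\text{ balanced}}\ \sum_{\lambda\text{ not $s$-regular for }\kappa^-}|Z(\kappa,\lambda)|\le e^{-n}.
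\end{equation}
For each $\kappa$ there are only $O(n^s)$ regular vectors $\lambda$.

\medskip\noindent\textbf{Step 3: Proof of (a).}
We show by induction on $h$ that, with probability $1-e^{-\Omega(n)}$, the coloring $c_h$ takes every value in $C_h$ linearly many times. For $h=0$ this is the Chernoff bound. Using the case $h-1$, choose $\delta$ so that $c$ is balanced with probability $1-e^{-\Omega(n)}$. Since $|Z(\kappa,\lambda)|\le\Pr[\tc=\kappa]$, the bound \eqref{eq:irregular} gives, for every set $\mathcal K$ of colorings,
\[
\Pr[c\in\mathcal K]\le O(n^s)\Pr[\tc\in\mathcal K]+e^{-\Omega(n)}.
\]
Let $\mathcal K$ consist of the colorings that take some value in $C$ fewer than $\delta'n$ times. For small $\delta'$, part (a) for order $b-1$ makes the right side exponentially small.

\medskip\noindent\textbf{Step 4: The remaining terms in (b).}
Let $X=\sum_vg(c(v))$ be nontrivial. For each null $\mu$, define
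\[
g_\mu(\gamma)=g(\gamma)-\langle\mu(\gamma^-),t(\gamma)\rangle,\qquad Y_\mu=\sum_vg_\mu(\tc(v)).
\]
By \eqref{eq:handshake}, $Y_\mu=X$ on honestly labelled graphs. Hence every $Y_\mu$ is nontrivial. This is the only use that we make of the nontriviality of $X$.

Choose $\delta$ so that both $c$ and $\tc$ are balanced with probability $1-e^{-\Omega(n)}$. For balanced $\kappa$ and large $n$, each regular $\lambda$ has a unique expression
\[
\lambda_v=\mu(\kappa^-(v))+\eta_v,
\]
where $\mu$ is null and $\eta\in A^n$ has support $S$ of size at most $s$. The set of pairs $(\mu,\eta)$ does not depend on $\kappa$.

Multiply the expansion in Step 2 by $\ee(\sum_vg(\kappa(v)))$ and sum over balanced $\kappa$. Use \eqref{eq:irregular} and \eqref{eq:handshake}, and then drop the condition that $\tc$ is balanced from each of the $O(n^s)$ terms. This gives
\begin{equation}\label{eq:terms}
\E\,\ee(X)=\sum_{\mu,\eta}\E\,\ee(\Phi_{\mu,\eta})+O(e^{-\Omega(n)}),\qquad
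\Phi_{\mu,\eta}=Y_\mu+\sum_{w\in S}\langle\eta_w,t_G^{\tc_{h-1}}(w)-y(w)\rangle.
\end{equation}
Up to renaming vertices, there are boundedly many different terms. It is therefore enough to show that each one is exponentially small.

\medskip\noindent\textbf{Step 5: Removing $S$.}
Fix $\mu$ and $\eta$. Condition on the edges inside $S$ and on the seeds and labels of $S$. Give $H=G-S$ the seeds $(\sigma(v),y(v),N(v)\cap S)$. Then $H$ is a random seeded graph on $n-|S|$ vertices.

The \emph{census} is the list $(\tau_0,\dots,\tau_{h-1})$, where $\tau_i$ records $\hom(F;H,\tc_i^{\,+})$ modulo $M\cdot b!$ for all attached patterns $F$ with fewer than $b$ vertices. It ranges over a fixed finite group. By Lemma~\ref{lem:split}(i), the census determines the model colors on $S$, round by round. By the same lemma and \eqref{eq:mobius}, it also determines the last sum in \eqref{eq:terms}.

For each possible value $\tau$ of the census, define a coloring $d^\tau$ of $H$ as follows. Run the model recursion using the formulas of Lemma~\ref{lem:split}, but read every unrooted count from $\tau$. If a color outside $C_i$ arises in round $i$, replace it by a fixed element of $C_i$. Then $d^\tau$ is a rule of order $b-1$. Let $T^\tau(H)$ be the census computed from the colorings in this run. It is a statistic of order $b-1$.

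If $\tau_0,\dots,\tau_{i-1}$ are correct, then the run agrees with the model through round $i$. By induction on $i$, the true census equals $\tau$ if and only if $T^\tau(H)=\tau$. On this event, $\Phi_{\mu,\eta}$ differs by a constant from
\[
Y^\tau(H)=\sum_{v\in V_H}g_\mu(d^\tau(v)).
\]
Expanding the indicator of the event in characters $\chi$, we obtain
\[
|\E\,\ee(\Phi_{\mu,\eta})|\le\sum_\tau\max_\chi\big|\E\,\ee(Y^\tau+\chi\circ T^\tau)\big|.
\]

Consider a seeded graph in which the third coordinate of every seed is empty. On such a graph $T^\tau=0$, and $d^\tau=\tc$ by the last sentence of Lemma~\ref{lem:split}(ii). Thus $Y^\tau+\chi\circ T^\tau$ agrees with $Y_\mu$ on these graphs, and so it is nontrivial. It has order $b-1$, and the induction hypothesis completes the proof.
\end{proof}

\begin{remark}\label{rem:compute}
The proof gives algorithms, by recursion on $b$, for listing the attained colors of a rule and for deciding whether a statistic is trivial. By Step 3, the attained colors of $c_i$ are those of $\tc_i$, which has lower order. If some $Y_\mu$ is trivial, then so is $X$. If none is, then Steps 4 and 5 give $\E\,\ee(X)\to0$, so $X$ is nontrivial.

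We can therefore compute $\Val_0(J)$, as the common kernel of the characters $\chi$ for which $\chi\circ J$ is trivial. The group $\Val(J)$ is generated by $\Val_0(J)$ and $J(K_1)$. Given these groups, every construction in Section~\ref{sec:qe} is an explicit finite one. So the limits in Theorem~\ref{thm:main} are computable.
\end{remark}

\section{The Bias of Weighted Block Counts}\label{sec:bias}

In this section we prove Lemma~\ref{lem:bias}. Let $x_e$ be the indicator of the edge $e$. Give each block $B$ in the complete graph on $[n]$ the weight
\[
w(B)=\sum_{v\in V_B}(\lambda_v)_{(B,v)}\in\Z_M,
\]
where $B$ is colored by $\kappa$. Then
\[
\sum_v\langle\lambda_v,t_G^\kappa(v)\rangle=\frac1M\sum_Bw(B)\prod_{e\in E_B}x_e.
\]
A set of $b$ vertices is \emph{active} if it is the vertex set of a block of nonzero weight. Put $\theta=\delta^{b-1}/3$. A vertex is \emph{heavy} if at least $\theta n^{b-1}$ ordered $(b-1)$-tuples complete it to an active set.

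\begin{lemma}\label{lem:heavy}
Fix $s$ and let $n$ be large. If there are at most $s$ heavy vertices, then $\lambda$ is $s$-regular.
\end{lemma}

\begin{proof}
Let $v,v'$ be non-heavy vertices of the same color, and let $F$ be a rooted block over $D$. Place the non-root vertices of $F$ injectively, with the correct colors, on non-heavy vertices other than $v,v'$. There are at least $(\delta-o(1))^{b-1}n^{b-1}>2\theta n^{b-1}$ ways to do this. So some placement gives an inactive set both with $v$ and with $v'$.

The two resulting blocks $B,B'$ have weight zero. Each common vertex contributes equally to $w(B)$ and $w(B')$, so $(\lambda_v)_F=(\lambda_{v'})_F$. Hence $\lambda_v=\mu(\kappa(v))$ on the non-heavy vertices, for some $\mu$. Every colored block arises as such a $B$, and its vertices are all non-heavy. The equations $w(B)=0$ therefore say that $\mu$ is null.
\end{proof}

We next need a family of $b$-sets whose size is a large multiple of $n$, and in which no further block can be assembled from the edges of different members. Let $L$ be a large constant, and put
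\[
s=L^{b-1},\qquad r=\Big\lfloor\frac{n-s}{(b-1)s}\Big\rfloor.
\]
The grid $[L]^b$ has $s$ lines in each coordinate direction. Form an abstract vertex set with $b$ \emph{roles}. The vertices of role $1$ are the lines in direction $1$. For $i\ge2$, the vertices of role $i$ are the pairs $(j,\ell)$, where $j\in[r]$ and $\ell$ is a line in direction $i$.

For $j\in[r]$ and $a\in[L]^b$, the \emph{cell} $U_{j,a}$ consists of the $b$ lines through $a$, with the index $j$ attached in roles $2,\dots,b$. Two distinct cells share at most one vertex.

\begin{lemma}\label{lem:cells}
Let $F$ be a block on the vertex set $[b]$. Let $v_i$ have role $i$ for each $i$, and suppose that $v_i,v_{i'}$ lie in a common cell whenever $ii'\in E_F$. Then $\{v_1,\dots,v_b\}$ is a cell.
\end{lemma}

\begin{proof}
The line of $v_i$ specifies every coordinate except the $i$th. If $ii'\in E_F$ and $k\notin\{i,i'\}$, then $v_i$ and $v_{i'}$ specify the same $k$th coordinate. Since $F-k$ is connected, all $v_i$ with $i\ne k$ specify the same value $a_k$. Thus all the lines pass through $a=(a_1,\dots,a_b)$. Since $F-1$ is connected, $v_2,\dots,v_b$ also have the same index $j$.
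\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Suppose that $\lambda$ is not $s$-regular. By Lemma~\ref{lem:heavy}, we can map the vertices of role $1$ to distinct heavy vertices. Map the other abstract vertices by a uniformly random injection into the rest of $[n]$. For large $n$, each cell becomes active with probability at least $\theta/2$, and there are $rL^b\ge Ln/b$ cells. Fix an injection with at least $\theta Ln/(2b)$ active cells.

On each active cell, choose a block of nonzero weight whose edge set is maximal under inclusion. View it as a graph on the roles. By the pigeonhole principle, the same graph $F$ is chosen on a family $\mathcal U$ of cells with
\[
|\mathcal U|\ge\frac{\theta Ln}{2b\,2^{b^2}}.
\]
Let $w_U\ne0$ be the weight of the block chosen on $U$. For $f\in E_F$, let $x_U^f$ be the variable of the corresponding edge in $U$, and put $x^f=(x_U^f)_{U\in\mathcal U}$. These variables are all distinct. Fix every other edge of $G$ arbitrarily.

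Suppose that a set $W$ of at most $b$ vertices contains an edge from every group $x^f$. Then $W$ has exactly one vertex of each role, and it is a cell by Lemma~\ref{lem:cells}. It shares two vertices with a member of $\mathcal U$, so it belongs to $\mathcal U$. By maximality, the chosen block is the only block of nonzero weight on $W$ that uses every group. Also, no summand of $R$ involves every group. The phase therefore has the form
\[
Q=\frac1M\sum_{U\in\mathcal U}w_U\prod_{f\in E_F}x_U^f+\sum_{f\in E_F}R_f,
\]
where $R_f$ does not depend on $x^f$.

Let $d=|E_F|$, and let $\bar x^f$ be an independent copy of $x^f$. Apply the Cauchy--Schwarz inequality once for each $f$, as in \cite{BNS}. The step for $f$ removes $R_f$ and replaces $x^f$ by $x^f-\bar x^f$ in the first sum. We get
\begin{align*}
|\E\,\ee(Q)|^{2^d}&\le\prod_{U\in\mathcal U}\E\,\ee\Big(\frac{w_U}{M}\prod_{f}(x_U^f-\bar x_U^f)\Big)\\
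&=\prod_{U\in\mathcal U}\Big(1-(2p(1-p))^d\big(1-\cos(2\pi w_U/M)\big)\Big).
\end{align*}
Each factor lies in $[0,1-\epsilon]$, where $\epsilon>0$ depends only on $b,M,p$. Hence $|\E\,\ee(Q)|\le\exp(-\epsilon|\mathcal U|/2^d)$. This is at most $e^{-Kn}$ if $L$ is large enough in terms of $b,M,p,\delta,K$. Averaging over the fixed edges finishes the proof.
\end{proof}

\section{Quantifier Elimination}\label{sec:qe}

In this section we prove Theorem~\ref{thm:qe}. The only probabilistic input is the following theorem, which is proved in Section~\ref{sec:nbhd}. For a statistic $J$ of $(k+1)$-marked graphs, define another statistic by
\[
\partial J(G,\mathbf P,P)=J(G,\mathbf P,P)-J(G,\mathbf P,\emptyset).
\]

\begin{theorem}\label{thm:nbhd}
\leavevmode
\begin{enumerate}
\item[(a)] Let $J$ be a statistic of $k$-marked graphs, and fix a type of $k$ distinct vertices. Every element of $\Val(J)$ equals $J(G,N(\mathbf z))$ for some graph $G$ and some $\mathbf z$ of that type.
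\item[(b)] Let $J$ be a statistic of $(k+1)$-marked graphs. With probability $1-n^{-\omega(1)}$, the following holds in $G(n,p)$. For all distinct $z_1,\dots,z_k$, every $\alpha\subseteq\{z_1,\dots,z_k\}$ and every $\beta\in\Val(\partial J)$, there is a vertex $v\notin\mathbf z$ with
\[
N(v)\cap\mathbf z=\alpha\qquad\text{and}\qquad\partial J(G,N(\mathbf z),N(v))=\beta.
\]
\end{enumerate}
\end{theorem}

\subsection{Tame predicates}

Consider variables $\mathbf z=(\mathbf u;\mathbf x)$, where $\mathbf u$ is outer and $\mathbf x$ is inner. Associate a mark $P_z$ with each variable $z$.

\begin{definition}
A \emph{basic count} is given by a modulus $M$, a rule $c$ that uses only the outer marks, and a pattern $F$ over the colors of $c$. Each vertex of $F$ also carries a possibly empty set of inner variables, called its \emph{tags}. The value of the count is the number, modulo $M$, of color-preserving homomorphisms from $F$ that send each vertex tagged $x$ into $P_x$. To evaluate it at a tuple of vertices, we put $P_z=N(z)$.

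Let $\pi$ be a set of primes. The count is \emph{$\pi$-basic} if at most one variable occurs as a tag, or if every prime factor of $M$ lies in $\pi$. A predicate $\psi(G,\mathbf z)$ is \emph{$\pi$-tame} if it is stable and is determined, on all graphs, by $\type(\mathbf z)$ and a fixed finite list of $\pi$-basic counts.
\end{definition}

Basic counts are statistics of marked graphs. We record four facts.
\begin{enumerate}
\item[(T1)] Atomic formulas are $\emptyset$-tame. The $\pi$-tame predicates are closed under Boolean operations and under adding unused variables.
\item[(T2)] A $\pi$-tame predicate with at most one inner variable is $\emptyset$-tame.
\item[(T3)] Replacing an inner variable by any other variable, or an outer variable by another outer variable, turns a $\pi$-basic count into a sum of $\pi$-basic counts. It therefore preserves $\pi$-tameness. (A tag that is replaced by an outer variable becomes a condition on the seed, which we absorb into the colors.)
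\item[(T4)] If the rule $c$ uses only the outer marks and $z$ is an entry of $\mathbf z$, then $c(z)$ is determined by $\type(\mathbf z)$ and finitely many $\emptyset$-basic counts.
\end{enumerate}
For (T4), note that $c(z)$ is a function of the seed of $z$ and of rooted homomorphism counts at $z$. The seed is part of the type. The count of a rooted pattern $F$ at $z$ is a product over the components of $F$ minus its root. In each factor, the neighbors of the root must be mapped into $N(z)$. This is a tag if $z$ is inner, and a condition on the seed if $z$ is outer.

\subsection{Modular quantifiers}

We use the classical fact that periodic functions are polynomial modulo prime powers.

\begin{lemma}\label{lem:newton}
Let $q$ be prime, let $e\ge1$, and let $f:\Z_{\ge0}^r\to\Z$ have period $Q=q^j$ in each coordinate. Put $\Lambda=((eQ)!)^r$, and let $q^a$ be the largest power of $q$ dividing $\Lambda$. Then $\Lambda f$ agrees modulo $q^{a+e}$ with a polynomial with integer coefficients.
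\end{lemma}

\begin{proof}
Let $S_i$ be the shift in coordinate $i$, and let $\Delta_i=S_i-1$. We have $\Delta_i^Q\equiv S_i^Q-1\pmod q$. So $\Delta_i^Q$ maps each integer function of period $Q$ to $q$ times another, and $\Delta_i^{eQ}f\equiv0\pmod{q^e}$. Modulo $q^e$, the Newton expansion
\[
f(\mathbf h)=\sum_{\mathbf k}(\Delta^{\mathbf k}f)(0)\prod_i\binom{h_i}{k_i}
\]
may therefore be restricted to $k_i<eQ$. Multiplying by $\Lambda$ clears the denominators.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $q$ be prime with $q^e\mid m$. Let $\psi(\mathbf z,y)$ be $\{q\}$-tame, where $y$ is inner. Then $\Mod_{q^e}^iy\,\psi$ is $\{q\}$-tame.
\end{lemma}

\begin{proof}
Add $m$ copies of a graph to $G$. The values of $\psi$ at old vertices $y$ are unchanged. The new vertices come in groups of $m$ with equal values. This proves stability.

Divide the counts that determine $\psi$ into three classes:
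\begin{enumerate}
\item those with no tag $y$;
\item those in which $y$ is the only variable used as a tag;
\item the remaining counts $h_1,\dots,h_r$, whose moduli must be powers of $q$.
\end{enumerate}
Given a count of the second class, add a root to its pattern and join it to the tagged vertices. The value of the count at $y=v$ is the count of this rooted pattern at $v$. It is thus a rule in the outer marks. Let $c$ be a rule in the outer marks that determines the seed, all counts of the second class, and all rules used in the third class.

Fix $\type(\mathbf z)$ and the values of the counts of the first class. Let $\mathbf a(v)$ be the vector of bits $E(v,x_j)$, and regard the $h_i(v)$ as integers. For $v\notin\mathbf z$ we can write
\[
\psi(\mathbf z,v)=f_{c(v)}(\mathbf a(v),\mathbf h(v)).
\]
Here each $f_\gamma$ is a $0/1$-valued function, which we extend to all nonnegative integer arguments with period a power of $q$. The number of $v$ satisfying $\psi$ is
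\[
\sum_{v\in V_G}f_{c(v)}(\mathbf a(v),\mathbf h(v))+\sum_{v\in\mathbf z}\Big(\psi(\mathbf z,v)-f_{c(v)}(\mathbf a(v),\mathbf h(v))\Big),
\]
where the second sum runs over the distinct entries of $\mathbf z$. By (T3) and (T4), the second sum is determined by the type and $\{q\}$-basic counts.

By Lemma~\ref{lem:newton}, the first sum modulo $q^e$ is determined by the residues, modulo a power of $q$, of finitely many sums
\[
\sum_{v:\,c(v)=\gamma}\ \prod_{j\in I}E(v,x_j)\prod_ih_i(v)^{k_i}.
\]
Each of these counts homomorphisms from the following graph. Take $k_i$ disjoint copies of the pattern of $h_i$, for each $i$. Add a vertex of color $\gamma$ with the tags $x_j$, $j\in I$. Join it to every vertex tagged $y$, and erase the tags $y$. The result is connected. After refining its colors to those of $c$, we obtain a sum of $\{q\}$-basic counts.
\end{proof}

\subsection{Existential quantifiers}

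\begin{lemma}\label{lem:exists}
Let $\psi(\mathbf z,y)$ be $\pi$-tame. Suppose that $y$ is inner, or that all the variables are outer. There is a $\pi$-tame predicate $\psi^*(\mathbf z)$, independent of $p$, that with probability $1-n^{-\omega(1)}$ agrees with $\exists y\,\psi$ at every tuple of $G(n,p)$.
\end{lemma}

\begin{proof}
Treat each equality pattern of $\mathbf z$ separately. By (T3), we may assume that the entries of $\mathbf z$ are distinct. When an inner and an outer variable coincide, we keep the outer one. Again by (T3), the disjunction of $\psi(\mathbf z,y)$ over $y\in\mathbf z$ is $\pi$-tame. It remains to handle $y\notin\mathbf z$.

Write $\psi=\Psi(\type(\mathbf z,y),J)$, where the statistic $J$ is a tuple of $\pi$-basic counts. For $\alpha\subseteq\mathbf z$, let $\tau_\alpha$ be the type obtained from $\type(\mathbf z)$ by adding a new vertex adjacent exactly to $\alpha$. Define $\psi_1(\mathbf z)$ to hold if
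\[
\Psi\big(\tau_\alpha,\ J(G,N(\mathbf z),\emptyset)+\beta\big)=1\quad\text{for some $\alpha$ and some }\beta\in\Val(\partial J).
\]
If a witness $y\notin\mathbf z$ exists, then $\psi_1$ holds. On the event in Theorem~\ref{thm:nbhd}(b), the converse is true for all $\mathbf z$.

We check that $\psi_1$ is $\pi$-tame. If $y$ is inner, setting $P_y=\emptyset$ makes the counts with a tag $y$ zero and leaves the others unchanged. If $y$ is outer, it turns every rule into a rule in the remaining marks. In both cases $J(G,N(\mathbf z),\emptyset)$ is determined by $\pi$-basic counts in $\mathbf z$.

Adding $m$ copies of $H$ to $G$ shifts this value by $mJ(H,\emptyset,\dots,\emptyset)$. By Theorem~\ref{thm:nbhd}(a) and the stability of $\psi$, the function $\Psi(\tau_\alpha,\cdot)$ is invariant under this shift on all of $\Val(J)$. Since $\Val(\partial J)\subseteq\Val(J)$, the predicate $\psi_1$ is stable.
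\end{proof}

\subsection{Proof of Theorem~\ref{thm:qe}}

Write $\forall$ as $\neg\exists\neg$. Let $\xi$ be a subformula of $\varphi$. A modular quantifier is \emph{exposed} in $\xi$ if it occurs in $\xi$ but lies in no subformula of $\xi$, including $\xi$ itself, that has at most one free inner variable. Let $\pi(\xi)$ be the set of primes dividing the moduli of the exposed quantifiers.

We show by induction that, with probability $1-n^{-\omega(1)}$, the formula $\xi$ agrees at all tuples with a fixed $\pi(\xi)$-tame predicate. The variables of this predicate are the free inner variables of $\xi$ and the outer variables in scope. When $\xi$ has at most one free inner variable, (T2) shows that tameness for any set of primes suffices. Otherwise $\pi(\xi)$ contains $\pi(\xi')$ for each immediate subformula $\xi'$.

Atomic formulas and Boolean connectives are handled by (T1).

Existential quantifiers are handled by Lemma~\ref{lem:exists}. Its hypothesis holds because no inner variable is in scope at a quantifier that binds an outer variable.

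Finally, let $\xi=\Mod_k^iy\,\xi'$. Since $\varphi$ is unary-linked, $kk'$ is a prime power for every $\Mod_{k'}$ exposed in $\xi'$. Hence $\pi(\xi')\subseteq\{q\}$ for every prime $q$ dividing $k$. Apply Lemma~\ref{lem:mod} to each maximal prime power dividing $k$, and combine the results by the Chinese remainder theorem. The resulting predicate is tame for the set of prime factors of $k$. These primes lie in $\pi(\xi)$, unless (T2) applies.

Taking $\xi=\varphi$, and letting $J$ be the tuple of basic counts used, proves the theorem.\qed

\section{The Distribution of Neighborhoods}\label{sec:nbhd}

In this section we prove Theorem~\ref{thm:nbhd}. We first show that marking a graph with neighborhoods gives the same limiting distribution as marking it with independent random sets.

\begin{lemma}\label{lem:generic}
Let $J$ be a statistic of $k$-marked graphs. Fix distinct $z_1,\dots,z_k\in[n]$, and condition $G(n,p)$ on the graph that they induce. Then $J(G,N(\mathbf z))$ is $e^{-\Omega(n)}$-close to uniform on $nJ(K_1)+\Val_0(J)$.
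\end{lemma}

\begin{proof}
Let $\rho_0=\sigma$. Let $\rho_{i+1}(v)$ consist of $\rho_i(v)$ and the counts $\hom(F;G,\rho_i,v)\bmod M$ for all rooted patterns with at most $b$ vertices. For suitable $b,M,h$, the given statistic is a homomorphic image of the vector of class sizes of $\rho_h$ modulo $M$. So we may assume that $J$ is this vector.

Let $\Gamma_n$ be the set of elements of $\Val(J)$ whose coordinates sum to $n$ modulo $M$. Then $\Gamma_n=nJ(K_1)+\Val_0(J)$. Indeed, if $|V_H|\equiv n$, then $J(H)-nJ(K_1)=J(H)-|V_H|J(K_1)\in\Val_0(J)$, and the reverse inclusion is clear.

Fix $j\in[k]$ and a seed whose $j$th bit is $0$. For a marked graph $H$, form $TH$ by adding a vertex $w$ with this seed and joining it to exactly the vertices of $P_j$. We make two claims.

\emph{First, $J(TH)$ is determined by $J(H)$.} Fix the value of $J(H)$. We show by induction on $i\le h$ that $\rho_i^{TH}(w)$ is determined, and that $\rho_i^{TH}(v)$ is a fixed function of $\rho_i^H(v)$ for $v\in V_H$. This is clear for $i=0$. For the inductive step, apply Lemma~\ref{lem:split} with $S=\{w\}$. Adjacency to $w$ can be read from the seed. So the rooted counts in that lemma are determined by $\rho_{i+1}^H(v)$. The unrooted counts are determined by the class sizes of $\rho_{i+1}^H$ modulo $M$, and hence by $J(H)$. The case $i=h$ gives the claim.

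\emph{Second, $J(T^MH)=J(H)$.} The $M$ new vertices are pairwise nonadjacent and have the same seed and neighborhood. So $\Z_M$ permutes them cyclically by automorphisms. This action is free on the homomorphisms that are rooted at an old vertex and use a new vertex. By induction on $i$, the colors $\rho_i$ of the old vertices are unchanged. The new vertices all have the same color, so they contribute zero to $J$.

Thus $T$ induces a permutation of $\Val(J)$, which maps each $\Gamma_n$ bijectively to $\Gamma_{n+1}$.

Now let $H$ be $G-\{z_1,\dots,z_k\}$, marked with the neighborhoods of the $z_j$. This is a random seeded graph. By Theorem~\ref{thm:equi}, $J(H)$ is exponentially close to uniform on $\Gamma_{n-k}$. We recover $(G,N(\mathbf z))$ by adding $z_1,\dots,z_k$ in turn. Each step is an operation of the form $T$, with the seed of $z_j$ given by the conditioned adjacencies. Hence $J(G,N(\mathbf z))$ is equally close to uniform on $\Gamma_n$.
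\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nbhd}]
Every element of $\Val(J)$ lies in $nJ(K_1)+\Val_0(J)$ for arbitrarily large $n$. So (a) follows from Lemma~\ref{lem:generic}.

For (b), put $B=\Val(\partial J)$. For fixed $\ell$, consider the statistic
\[
J_\ell(G,\mathbf P,P'_1,\dots,P'_\ell)=\big(\partial J(G,\mathbf P,P'_i)\big)_{i=1}^\ell\in B^\ell.
\]
Compare a graph in which only the $i$th new mark may be nonempty with the same graph in which all new marks are empty. The difference is an arbitrary element of the $i$th copy of $B$. Hence $\Val_0(J_\ell)=B^\ell$.

Fix $\mathbf z,\alpha,\beta$. For $v\notin\mathbf z$, let $I_v$ indicate that $v$ has the two required properties. Put $\epsilon=p^{|\alpha|}(1-p)^{k-|\alpha|}/|B|$. Lemma~\ref{lem:generic}, applied to $J_\ell$, shows that for distinct $v_1,\dots,v_\ell\notin\mathbf z$,
\[
\big|\E[I_{v_1}\cdots I_{v_\ell}]-\epsilon^\ell\big|\le e^{-\Omega(n)}.
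\]
For fixed even $t$, the $t$th moment of $\sum_v(I_v-\epsilon)$ is therefore within $o(1)$ of its value for independent indicators, which is $O(n^{t/2})$. Markov's inequality gives $\Pr[\sum_vI_v=0]=O(n^{-t/2})$. There are $O(n^k)$ choices of $\mathbf z,\alpha,\beta$, and $t$ is arbitrary, so a union bound completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Alternation between primes does not by itself prevent a limit law, although it does take us beyond subgraph counts. Two questions remain.

\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold for all of $\FO[\Mod_m]$? Our proof weighs $2^{O(n)}$ Fourier terms against the randomness of $\binom n2$ edges. Links with two free inner variables would produce $2^{\Theta(n^2)}$ terms, and the estimate \eqref{eq:irregular} would be lost. Here is a test case. Join two vertices when they are connected by an odd number of paths of length three. Is the number of $5$-cliques in the resulting graph equidistributed modulo $3$?
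\item Is the error in Theorem~\ref{thm:main} exponentially small? Our proof gives this for sentences without $\exists$ and $\forall$. The only loss is in the moment argument for Theorem~\ref{thm:nbhd}(b).
\end{enumerate}

\end{document}
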